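\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of Audenaert's Norm Compression Inequalities\\
for $2\times N$ Block Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audenaert conjectured an inequality between the Schatten $p$-norm of a $2\times N$ block
matrix and that of the matrix of the norms of its blocks, and proved it in four cases.
The deepest of these, $p\ge4$, rests on King's inequality for positive $2\times2$ block
matrices. We give short proofs of all four cases, including a proof of the required
inequality of King. The main step compares a positive block matrix with a tensor product
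that has the same off-diagonal blocks and the same block norms.
\end{abstract}

\section{Introduction}

A norm compression inequality estimates the norm of a partitioned matrix when only the
norms of its blocks are known. We work with complex matrices and the Schatten norms
$\|A\|_p=(\Tr|A|^p)^{1/p}$, which are quasi-norms when $0<p<1$; $\|A\|_\infty$ is the
operator norm. We write $T_{(jk)}$ for the blocks of a partitioned matrix $T$, which may be
rectangular, and $\cC_p(T)=[\,\|T_{(jk)}\|_p\,]$ for its \emph{norm compression}.
Subscripts without brackets denote entries.

For a matrix with two block rows,
\[
T=\begin{pmatrix}A_1&A_2&\cdots&A_N\\ B_1&B_2&\cdots&B_N\end{pmatrix},
\]
the inequalities in question are
\begin{align}
\|T\|_p&\le\|\cC_p(T)\|_p,\qquad 2\le p\le\infty,\label{eq:up}\\
\|T\|_p&\ge\|\cC_p(T)\|_p,\qquad 0<p\le2.\label{eq:down}
\end{align}
Audenaert \cite{aud} conjectured that they hold for every such $T$ when $p\ge1$, and he
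proved the following.

\begin{theorem}[Audenaert]\label{thm:main}
Inequalities \eqref{eq:up} and \eqref{eq:down} hold, in their respective ranges of $p$,
under any one of the following conditions:
\begin{itemize}
\item[(a)] $\cC_p(T)$ has rank at most $1$;
\item[(b)] every block of $T$ has rank at most $1$;
\item[(c)] $A_k=\alpha_kX$ and $B_k=\beta_kY$ for all $k$, with matrices $X,Y$ and complex
numbers $\alpha_k,\beta_k$;
\item[(d)] $p\ge4$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We do not
settle the rest of the conjecture. Two further cases of it have been proved since
\cite{aud}: Hanner's inequality for matrices, by Hein\"avaara \cite{hein}, and
\eqref{eq:up} for triangular $2\times2$ block matrices, by Fang \cite{fang}.

Most of the difficulty of Theorem~\ref{thm:main} lies in (d). In \cite{aud}, and again for
$N=2$ in \cite{negari}, this case is deduced from King's inequality \cite{king} for
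positive semidefinite (PSD) $2\times2$ block matrices $M$. For exponents $1\le s\le2$,
King reduces to diagonal blocks by averaging over sign matrices, and he uses three lemmas:
\begin{enumerate}
\item The convexity of $\Tr M^s-\Tr M_{(11)}^s-\Tr M_{(22)}^s$ in the diagonal blocks. This
comes from a resolvent formula for the second derivative and a convexity result of Ball,
Carlen and Lieb \cite{bcl}.
\item The convexity of a function of three scalar variables. This is the central part of
his proof, and is established by determining the critical points of an auxiliary function.
\item A monotonicity property of scalar $2\times2$ matrices.
\end{enumerate}
We need only the first of these, in the form of a tangent inequality, and we derive it
directly from the scalar Taylor formula. The new observation is that a single tangent
suffices, if it is taken at $\cC_s(M)\otimes W$, where $W$ is the normalised off-diagonal
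block of $M$. All powers of this matrix are explicit, and the averaging and the other two
lemmas become unnecessary.

The closest earlier argument is Fang's \cite[Theorem~3]{fang} for triangular matrices. It
retains the averaging and a monotonicity lemma, and treats the resulting scalar problem by
Jensen's and H\"older's inequalities. The pairing with $W^{s-1}$ used below has a
counterpart there.

Section~\ref{sec:pos} contains the argument just described. Section~\ref{sec:cases} proves
the four cases of the Theorem, in a few lines each, and Section~\ref{sec:three} gives a
small example showing that \eqref{eq:up} and \eqref{eq:down} do not extend to three block
rows. For (d) we use only two standard facts about matrices
\cite[Chapters IV and V]{bhatia}. One is H\"older's inequality,
$\|XY\|_r\le\|X\|_u\|Y\|_v$ for $1/r=1/u+1/v$, together with $|\Tr X|\le\|X\|_1$. The
other is the operator convexity of $x\mapsto x^r$ on $(0,\infty)$ for $-1\le r\le0$.

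\section{Positive $2\times2$ Block Matrices}\label{sec:pos}

Throughout this Section, $1<s\le2$.

\subsection{A tangent inequality}

For matrices $M>0$ and $R\ge0$ of the same size, put
\[
\delta(M,R)=\Tr\big[M^s-R^s-sR^{s-1}(M-R)\big].
\]
This is the Bregman divergence of $\Tr M^s$. Monotonicity and convexity properties of such
divergences are studied in \cite{lewin,pitrik}, and the use of left and right
multiplication in the next proof is familiar from Petz's quasi-entropies \cite{petz}.

\begin{lemma}\label{lem:tangent}
If $M>0$ and $R\ge0$ are $2\times2$ block matrices with the same off-diagonal blocks, then
\[
\delta(M,R)\ge\delta(M_{(11)},R_{(11)})+\delta(M_{(22)},R_{(22)}).
\]
\end{lemma}

\begin{proof}
Let $D=M-R$. Take orthonormal eigenbases $(u_i)$ of $M$ and $(v_j)$ of $R$, with
eigenvalues $x_i>0$ and $y_j\ge0$. Then $u_i^*Dv_j=(x_i-y_j)\,u_i^*v_j$. Taylor's formula
for $x^s$, which also holds at $y_j=0$ because $s>1$, gives
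\begin{align*}
\delta(M,R)&=\sum_{i,j}\big[x_i^s-y_j^s-sy_j^{s-1}(x_i-y_j)\big]\,|u_i^*v_j|^2\\
&=s(s-1)\int_0^1(1-t)\sum_{i,j}\big(tx_i+(1-t)y_j\big)^{s-2}\,|u_i^*Dv_j|^2\,dt\\
&=s(s-1)\int_0^1(1-t)\,\langle D,\cK_t^{\,s-2}D\rangle\,dt.
\end{align*}
Here $\langle X,Y\rangle=\Tr X^*Y$, and $\cK_t$ is the operator $X\mapsto tMX+(1-t)XR$. It
has the orthonormal eigenvectors $u_iv_j^*$, with eigenvalues $tx_i+(1-t)y_j$ that are
positive for $t>0$.

Now $\cK_t$ depends linearly on $(M,R)$, and $x^{s-2}$ is operator convex. Hence $\delta$
is convex on the set of pairs with the given difference $D$. Let $J=I\oplus(-I)$. As $D$
is block diagonal, the pair $(JMJ,JRJ)$ also has difference $D$, and by unitary invariance
it has the same divergence as $(M,R)$. The midpoint of the two pairs is
$(M_{(11)}\oplus M_{(22)},\,R_{(11)}\oplus R_{(22)})$, and the Lemma follows.
\end{proof}

\subsection{King's inequality}

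\begin{proposition}[King]\label{prop:king}
Every PSD $2\times2$ block matrix $M$ satisfies $\|\cC_s(M)\|_s\le\|M\|_s$.
\end{proposition}

\begin{proof}
By padding with zeros, and then by continuity, we may assume that all blocks have the same
size and that $M>0$. Let $m=\cC_s(M)$. Writing $M=S^*S$ with $S=(S_1\ S_2)$, we have
\[
m_{12}=\|S_1^*S_2\|_s\le\|S_1\|_{2s}\|S_2\|_{2s}=\sqrt{m_{11}m_{22}},
\]
so $m\ge0$. Conjugating $M$ by a block diagonal unitary changes neither $m$ nor $\|M\|_s$.
By the polar decomposition we may therefore assume that $M_{(12)}=M_{(21)}=m_{12}W$, with
$W\ge0$ and $\Tr W^s=1$.

The matrix $R=m\otimes W\ge0$ has the same off-diagonal blocks as $M$. Put
\[
\varepsilon_j=m_{jj}-\Tr W^{s-1}M_{(jj)},\qquad j=1,2.
\]
Since $\|W^{s-1}\|_{s/(s-1)}=1$, H\"older's inequality shows that $\varepsilon_j\ge0$.
From $\Tr R^s=\Tr m^s$ and $R^{s-1}=m^{s-1}\otimes W^{s-1}$ we get
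\[
\delta(M,R)=\Tr M^s-\Tr m^s+s\sum_j(m^{s-1})_{jj}\,\varepsilon_j.
\]
Likewise, since $M_{(jj)}$ and $R_{(jj)}=m_{jj}W$ have the same $s$-norm,
\[
\delta(M_{(jj)},R_{(jj)})=s\,(m_{jj})^{s-1}\varepsilon_j.
\]
Lemma~\ref{lem:tangent} thus reads
\[
\Tr M^s-\Tr m^s\ \ge\ s\sum_j\big[(m_{jj})^{s-1}-(m^{s-1})_{jj}\big]\,\varepsilon_j.
\]
The entry $m_{jj}$ is a weighted average of the eigenvalues of $m$, and $(m^{s-1})_{jj}$ is
the same average of their $(s-1)$-th powers. By concavity of $x^{s-1}$, each bracket is
non-negative.
\end{proof}

\section{Proofs of the Four Cases}\label{sec:cases}

We write $C=\cC_p(T)$ and $q=p/2$. We may take $p$ finite, since the case $p=\infty$
follows from (d) in the limit.

\subsection{Norm compressions of rank 1}

For PSD matrices, Minkowski's inequality $\|P+Q\|_q\le\|P\|_q+\|Q\|_q$ holds for $q\ge1$
and is reversed for $0<q\le1$. (For the latter, apply the scalar inequality to the
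diagonals of $P$ and $Q$ in an eigenbasis of $P+Q$, and use $\sum_iP_{ii}^q\ge\Tr P^q$.)
Let $T_k$ be the $k$-th block column of $T$. For $p\ge2$,
\[
\|T\|_p^2=\Big\|\sum_kT_kT_k^*\Big\|_q\le\sum_k\|T_kT_k^*\|_q
=\sum_k\|A_k^*A_k+B_k^*B_k\|_q\le\|C\|_2^2,
\]
and both inequalities are reversed for $0<p\le2$. This estimate goes back to Bhatia and
Kittaneh \cite{bk}. If $C$ has rank at most 1, then $\|C\|_2=\|C\|_p$, which proves
(a).\qed

\subsection{Blocks of rank 1}

All Schatten norms of a block of rank at most 1 coincide, so $C=\cC_2(T)=\cC_\infty(T)$.
The first equality gives $\Tr TT^*=\Tr CC^*$. The second gives
$\|T\|_\infty\le\|C\|_\infty$, because for unit vectors $u,v$ partitioned conformally with
$T$,
\[
|u^*Tv|\le\sum_{j,k}\|u_{(j)}\|\,C_{jk}\,\|v_{(k)}\|\le\|C\|_\infty.
\]
As $CC^*$ has only two eigenvalues, these two facts say that its eigenvalues, padded with
zeros, majorise those of $TT^*$. Hence $\Tr f(TT^*)\le\Tr f(CC^*)$ for every convex $f$ on
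$[0,\infty)$ with $f(0)=0$ \cite[Theorem~II.3.1]{bhatia}. Taking $f(x)=x^q$ for $q\ge1$,
and $f(x)=-x^q$ for $0<q\le1$, proves (b).\qed

\medskip
\noindent\emph{Remark.} The comparison of traces and largest eigenvalues is also the last
step in \cite{aud}, where it follows two extremal arguments. Applied directly to $T$, it
needs neither. It also yields the statement for all unitarily invariant norms given there.

\subsection{Proportional blocks in each row}

We use the Araki--Lieb--Thirring inequality \cite[Section~IX.2]{bhatia}: for $G,H\ge0$,
\begin{equation}\label{eq:alt}
\Tr(G^{1/2}HG^{1/2})^q\le\Tr G^qH^q\quad\text{if }q\ge1,
\end{equation}
with the reverse inequality if $0<q\le1$. In \cite{aud} it enters through a bound on sums
of tensor products, but it can be applied to $T$ at once.

Normalise so that $\|X\|_p=\|Y\|_p=1$, and let $\Gamma$ be the scalar matrix with rows
$(\alpha_k)$ and $(\beta_k)$. Then $T=(X\oplus Y)(\Gamma\otimes I)$ and
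$C=[\,|\Gamma_{jk}|\,]$. With $G=\Gamma\Gamma^*\otimes I$ and $H=X^*X\oplus Y^*Y$, the
matrices $TT^*$ and $G^{1/2}HG^{1/2}$ have the same non-zero eigenvalues. Both diagonal
blocks of $H^q$ have trace 1, so for $p\ge2$,
\[
\|T\|_p^p\le\Tr G^qH^q=\Tr(\Gamma\Gamma^*)^q=\|\Gamma\|_p^p\le\|C\|_p^p.
\]
The last step is (b) for scalar blocks. Both inequalities are reversed for $0<p\le2$, and
(c) follows.\qed

\medskip
\noindent\emph{Remark.} In view of (d), we need \eqref{eq:alt} only for $0<q\le2$, and for
completeness we include a proof in that range. By continuity, let $G,H>0$. For $t>0$ put
$Z_t=G^{1/2}\min(H,t)\,G^{1/2}$, so that $0<Z_t\le tG$, and let $P_t$ be the spectral
projection of $H$ for $(t,\infty)$. If $1\le q\le2$, then $x^{q-1}$ is operator increasing
(L\"owner--Heinz), so for $t$ outside the spectrum of $H$,
\[
\frac{d}{dt}\Tr Z_t^q=q\Tr Z_t^{q-1}G^{1/2}P_tG^{1/2}\le q\,t^{q-1}\Tr G^qP_t.
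\]
Integration over $(0,\infty)$ gives \eqref{eq:alt}. If $0<q\le1$, then $x^{q-1}$ is
operator decreasing and the inequality is reversed.

\subsection{Arbitrary blocks and $p\ge4$}

We apply the duality argument of \cite{bcl,king} directly to $T$. Let $s=q/(q-1)$, so that
$1<s\le2$ and $2/p+1/s=1$. Normalise so that $\|T\|_p=1$. The PSD $2\times2$ block matrix
$M=(TT^*)^{q-1}$ then has $\|M\|_s=1$, and by Proposition~\ref{prop:king} its norm
compression $m=\cC_s(M)$ has $\|m\|_s\le1$. H\"older's inequality, used first for the
blocks and then for the compressions, gives
\[
1=\Tr T^*MT=\sum_{i,j,k}\Tr T_{(ik)}^*M_{(ij)}T_{(jk)}
\le\sum_{i,j,k}C_{ik}\,m_{ij}\,C_{jk}=\Tr C^*mC\le\|C\|_p^2.
\]
This proves (d) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{A counterexample with three block rows}\label{sec:three}

It is also shown in \cite{aud}, with the help of a numerical computation, that the
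conjecture does not extend to $3\times3$ partitions. This can be checked by hand with
scalar blocks, in the spirit of the examples on entrywise domination in \cite{simon}.

Let $P$ be a cyclic permutation matrix of order 3 and let $T=I-P$, so that
$C=\cC_p(T)=I+P$. The singular values of $T$ are $\sqrt3,\sqrt3,0$, and those of $C$ are
$2,1,1$. With $q=p/2$,
\[
3^{-q}\big(\|C\|_p^p-\|T\|_p^p\big)=(4/3)^q+2\cdot3^{-q}-2.
\]
The right-hand side is strictly convex in $q$ and vanishes at $q=1$ and $q=2$. It is
therefore positive for $0<q<1$ and negative for $1<q<2$. Thus \eqref{eq:down} fails for
every $0<p<2$, and \eqref{eq:up} fails for every $2<p<4$. Adding zero blocks gives
counterexamples for all larger partitions.

\begin{thebibliography}{99}

\bibitem{aud} K.M.R.~Audenaert, ``On a norm compression inequality for $2\times N$
partitioned block matrices,'' Lin.\ Alg.\ Appl.\ \textbf{428}, 781--795 (2008);
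arXiv:math/0702186.

\bibitem{bcl} K.~Ball, E.A.~Carlen and E.H.~Lieb, ``Sharp uniform convexity and smoothness
inequalities for trace norms,'' Invent.\ Math.\ \textbf{115}, 463--482 (1994).

\bibitem{bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, New York (1997).

\bibitem{bk} R.~Bhatia and F.~Kittaneh, ``Norm inequalities for partitioned operators and
an application,'' Math.\ Ann.\ \textbf{287}, 719--726 (1990).

\bibitem{fang} K.~Fang, ``The classical capacity of generalized amplitude-damping channels
and its strong-converse exponent,'' arXiv:2609.14621 (2026).

\bibitem{hein} O.~Hein\"avaara, ``Tracial joint spectral measures,'' Invent.\ Math.\
\textbf{239} (2025).

\bibitem{king} C.~King, ``Inequalities for trace norms of $2\times2$ block matrices,''
Commun.\ Math.\ Phys.\ \textbf{242}, 531--545 (2003); arXiv:quant-ph/0302069.

\bibitem{lewin} M.~Lewin and J.~Sabin, ``A family of monotone quantum relative
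entropies,'' Lett.\ Math.\ Phys.\ \textbf{104}, 691--705 (2014).

\bibitem{negari} A.-R.~Negari and Z.~Baghali Khanian, ``R\'enyi entanglement of
purification is non-additive,'' arXiv:2608.28897 (2026).

\bibitem{petz} D.~Petz, ``Quasi-entropies for finite quantum systems,'' Rep.\ Math.\
Phys.\ \textbf{23}, 57--65 (1986).

\bibitem{pitrik} J.~Pitrik and D.~Virosztek, ``On the joint convexity of the Bregman
divergence of matrices,'' Lett.\ Math.\ Phys.\ \textbf{105}, 675--692 (2015);
arXiv:1405.7885.

\bibitem{simon} B.~Simon, ``Pointwise domination of matrices and comparison of
$\mathcal{I}_p$ norms,'' Pacific J.\ Math.\ \textbf{97}, 471--475 (1981).

\end{thebibliography}
\end{document}
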